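\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox}
\usepackage[authoryear,square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Randomized Obnoxious Facility Location on General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strategyproof mechanisms that place one obnoxious facility on a network. Each agent has a private position, her utility is her distance from the facility, and the objective is the total utility. For general networks, the best known randomized mechanism ignores the agents and has approximation ratio $2$, while the known lower bound is $2/\sqrt3\approx1.155$. We close this gap by proving that the optimal ratio is $2$. More precisely, for $n\ge2$ agents it lies between $2-\frac1n$ and $2-\frac1{20n}$. The lower bound applies to all mechanisms that are strategyproof in expectation. We also give a mechanism with ratio at most $(1+\sqrt5)/2$ for trees, cycles and all other compact metric spaces of negative type, and show that $2$ is the optimal ratio on networks for every $L_q$ objective with $1\le q<\infty$.
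\end{abstract}

\section{Introduction}
Facility location has been the main test case for \emph{approximate mechanism design without money} since the work of \citet{PT13}. In the original problem the agents want the facility nearby. For a landfill or a chemical plant they want the opposite, and \citet{CYZ13} introduced the \emph{obnoxious facility game} to model this. The agents report their positions on a network, and a mechanism has to find a location that is far from them on average, without rewarding false reports.

For general networks, \citet{CYZ13} gave a deterministic mechanism with approximation ratio $4$ and a randomized one with ratio $2$. The deterministic bound is asymptotically optimal (see \citet{IN12} and the survey of \citet{CZ15}). The randomized case has remained open. The mechanism with ratio $2$ just tosses a coin between two points at maximum distance, so one may expect to do considerably better by using the reports. On a path this is true. For general networks, however, the strongest lower bound that we are aware of is the $2/\sqrt3$ inherited from the path \citep{FS15}. We show that on general networks the coin toss is optimal up to an additive term of order $1/n$, and that a gain of this order is achievable.

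\subsection{Our setting}
There are $n$ agents with private positions in a known metric space, and one facility can be placed at any point of the space. We consider randomized mechanisms under which no agent can increase her expected distance from the facility by misreporting. Their quality is measured by the worst-case ratio between the optimal and the expected \emph{social welfare}. We distinguish two classes of spaces.
\begin{itemize}
\item \emph{General networks}: connected graphs with edge lengths, where the agents and the facility may lie anywhere on the edges.
\item \emph{Spaces of negative type}: these include trees, cycles, and compact subsets of Euclidean or $\ell_1$ spaces of any dimension.
\end{itemize}
Table~\ref{tab} summarizes the bounds.

\begin{table}[t]
\centering
\begin{tabular}{l||c|c}
 & Previous work & This paper\\ \hline
General networks & $[2/\sqrt3,\,2]$ & $2$\\ \hline
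General networks, $n\ge 2$ agents & $\le2$ & $[2-\frac1n,\,2-\frac1{20n}]$\\ \hline
Negative type & $\le 2$ & $\le(1+\sqrt5)/2$\\ \hline
General networks, $L_q$ welfare & -- & $2$
\end{tabular}
\caption{Optimal approximation ratios of randomized strategyproof mechanisms, in the worst case over the spaces of each class. Except in the second row, the number of agents is arbitrary.}
\label{tab}
\end{table}

\subsection{Discussion of our results}
We first design the \emph{Long-Pair mechanism}, which has ratio at most $2-\frac1{20n}$ in every compact metric space (Theorem~\ref{thm:upper}). Its new ingredient is a dictator who may only choose among coin tosses between two almost diametral points. Such a choice can benefit her substantially and costs the other agents very little.

Our main result is that no strategyproof mechanism guarantees a ratio below $2-\frac1n$ on all networks (Theorem~\ref{thm:lower}). We assume neither anonymity, unanimity nor continuity. The proof rests on an inequality for truthful voting rules. The influence of an agent on the probability of an alternative is at most the influence she would have if she alone could choose among all the lotteries that the rule uses (Lemma~\ref{lem:dom}). Consequently, a truthful rule cannot find a location that is good for everybody when every agent also has many private locations that are equally good for her.

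The hard networks are necessarily far from being trees or Euclidean regions. On spaces of negative type, a universally strategyproof mechanism achieves the golden ratio (Theorem~\ref{thm:neg}). Finally, we extend the tight bound of $2$ to $L_q$ objectives (Theorem~\ref{thm:lq}).

\subsection{Related work}
The closest work is that of \citet{CYZ13}. Besides the results above, they gave deterministic mechanisms with ratio $3$ for paths, trees and cycles, and a randomized mechanism with ratio $3/2$ for paths. Most later work concerns the path. \citet{IN12} characterized its deterministic strategyproof mechanisms, \citet{FS15} proved the randomized lower bound of $2/\sqrt3$, and \citet{CLW25} studied $L_q$ objectives. We do not improve the bounds for the path. For a desirable facility on a network, \citet{AFPT09} analyzed Random Dictatorship through the triangle inequality, and Lemma~\ref{lem:rd} is the obnoxious counterpart of that calculation.

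Our lower bound is related to randomized voting. \citet{Gib77} characterized the strategyproof ordinal rules, and \citet{Hyl80} showed that the unanimous strategyproof cardinal rules are random dictatorships. Neither theorem applies here, since a mechanism may use cardinal information and need not be unanimous. \citet{BBS98} studied twice continuously differentiable cardinal rules and showed that they decompose into rules that depend on one agent each. Like them, we compare mixed derivatives with respect to the reports of two agents, but we make no smoothness assumption. We also use three familiar devices: the convexity of truthful utilities \citep{Roc87}, moving agents with a common type one at a time \citep{LSWZ10}, and hiding a commonly liked alternative among privately liked ones, as in lower bounds for truthful voting \citep{FM14}. Our proofs do not rely on the theorems of these papers.

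\section{Preliminaries}
Let $(S,d)$ be a compact metric space with diameter $D>0$. A \emph{network} is the space obtained from a finite connected graph with positive edge lengths by viewing each edge as a segment and using shortest-path distances. There are $n\ge2$ agents, and $\xbf=(x_1,\dots,x_n)\in S^n$ is their \emph{position profile}. If the facility is placed at $y$, agent $i$ has utility $d(x_i,y)$. We normalize the \emph{social welfare} as an average:
\[
W(y)=\frac1n\sum_{i=1}^n d(x_i,y),\qquad W^*=\max_{y\in S}W(y)\le D .
\]
The profile will be clear from the context, and $y^*$ denotes an optimal location.

A \emph{mechanism} $M$ maps each profile to a lottery over $S$, and $W(M)$ is the expected welfare of this lottery. The \emph{approximation ratio} of $M$ is the supremum of $W^*/W(M)$ over all profiles. A mechanism is \emph{strategyproof} if no agent can increase her expected utility by changing her report, whatever the others report. It is \emph{universally strategyproof} if it is a fixed lottery over deterministic strategyproof mechanisms. Any fixed lottery over strategyproof mechanisms is strategyproof. So is any mechanism that selects an agent independently of the reports and returns her favorite lottery from a fixed menu. Throughout, ties are broken by a fixed rule that depends only on the report of the selected agent.

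We use two basic mechanisms. The \emph{Diameter mechanism} fixes two points at distance $D$ and returns each with probability $1/2$. Since
\begin{equation}\label{eq:pair}
\tfrac12\big(d(x,a)+d(x,b)\big)\ge\tfrac12 d(a,b)\qquad\text{for all }x,a,b\in S,
\end{equation}
its welfare is at least $D/2$, so its ratio is at most $2$. \emph{Random Dictatorship} (RD) selects an agent uniformly at random and returns a point farthest from her. RD does well when the agents are close to each other, as measured by
\[
\Delta=\frac1{n^2}\sum_{i,j}d(x_i,x_j).
\]

\begin{lemma}\label{lem:rd}
For every profile, $W(\mathrm{RD})\ge W^*-\Delta$. Moreover, $\Delta\le2W(z)$ for every $z\in S$.
\end{lemma}
\begin{proof}
Let $f_i$ be the point chosen when $i$ is the dictator. For every agent $j$,
\[
d(x_j,f_i)\ge d(x_i,f_i)-d(x_i,x_j)\ge d(x_i,y^*)-d(x_i,x_j).
\]
Averaging over $i$ and $j$ gives the first claim. The second follows by averaging $d(x_i,x_j)\le d(x_i,z)+d(x_j,z)$.
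\end{proof}

\section{General networks: the upper bound}
The Diameter mechanism has ratio close to $2$ only if $W^*$ is close to $D$. In that case RD does well unless the agents are spread out. If they are spread out, the position of one agent and the point $y^*$ form an almost diametral pair which the other agents, on average, like more than \eqref{eq:pair} guarantees. The following mechanism covers all three cases. Call a pair $(a,b)$ \emph{long} if $d(a,b)\ge(1-\frac1{8n})D$. The long pairs form a nonempty compact set.

\begin{tcolorbox}[title=Long-Pair mechanism (LP)]
\begin{enumerate}
\item With probability $\frac1{16n}$, run RD.
\item With probability $\frac14$, select an agent $i$ uniformly at random, find a long pair $(a,b)$ maximizing $d(x_i,a)+d(x_i,b)$, and return $a$ or $b$ with probability $1/2$ each.
\item With the remaining probability, run the Diameter mechanism.
\end{enumerate}
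\end{tcolorbox}

\begin{theorem}\label{thm:upper}
In every compact metric space, the Long-Pair mechanism is strategyproof and has an approximation ratio of at most $2-\frac1{20n}$.
\end{theorem}
\begin{proof}
Each branch either ignores the reports or lets a random agent choose from a fixed menu, so the mechanism is strategyproof. Scale the distances so that $D=1$, and write $\alpha=\frac1{16n}$, $\eta=\frac1{8n}$ and $L=1-\eta$. By \eqref{eq:pair}, every agent has expected utility at least $L/2$ in the second branch and at least $1/2$ in the third. There are two cases.
\begin{itemize}
\item $W^*<L$. Then $1\ge(1+\eta)W^*$. Discarding the first branch and using $\alpha\le1/32$, we get
\[
W(\mathrm{LP})\ge\frac L8+\frac38-\frac\alpha2
\ge W^*\left(\frac12-\frac\alpha2+\eta\Big(\frac38-\frac\alpha2\Big)\right)
\ge W^*\left(\frac12+\frac7{512n}\right).
\]
\item $W^*\ge L$. Some agent $j$ has $d(x_j,y^*)\ge W^*$, so the pair $(x_j,y^*)$ is long. If agent $i$ is selected in the second branch, her utility is therefore at least $(d(x_i,x_j)+d(x_i,y^*))/2$. Put $\delta=W(x_j)$. Averaging over $i$, the welfare of the second branch is at least
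\[
\Big(1-\frac1n\Big)\frac L2+\frac{\delta+W^*}{2n}\ge\frac L2+\frac\delta{2n}.
\]
By Lemma~\ref{lem:rd}, the welfare of RD is at least $W^*-2\delta$. The terms in $\delta$ cancel, and since $W^*\le1$,
\[
W(\mathrm{LP})\ge\alpha W^*+\frac L8+\frac38-\frac\alpha2
\ge W^*\left(\frac12+\frac\alpha2-\frac\eta8\right)
=W^*\left(\frac12+\frac1{64n}\right).
\]
\end{itemize}
Both $\frac7{512n}$ and $\frac1{64n}$ exceed $\frac1{80n-2}$, and $\frac12+\frac1{80n-2}$ is the reciprocal of $2-\frac1{20n}$.
\end{proof}

\section{General networks: the lower bound}\label{sec:lower}
We now show that a gain of order $1/n$ is all that is possible. We first study an auxiliary voting problem and then realize it on a network. The argument has three steps.
\begin{itemize}
\item The influence of each agent on a truthful voting rule is bounded by one fixed single-agent rule (Lemmas~\ref{lem:grad}--\ref{lem:dom}).
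\item Hence a truthful rule rarely selects a hidden alternative that everybody likes (Lemma~\ref{lem:hide}).
\item Strategyproof mechanisms on a suitable sequence of networks yield a truthful rule in the limit (Lemma~\ref{lem:limit}).
\end{itemize}

Fix $n\ge2$ and an integer $K\ge n$, and let $m=nK+1$. In the voting problem there are $m$ alternatives. The \emph{type} of agent $i$ is a vector $u_i=(u_{ia})_{a\in[m]}$ in the open unit cube
\[
\Omega=\Big(-\frac1n,\,1-\frac1n\Big)^m .
\]
A \emph{rule} is a measurable map $p$ from $\Omega^n$ to $\mathcal P=\{\pi\in\mathbb R^m_{\ge0}:\sum_a\pi_a\le1\}$. At the profile $\ubf=(u_1,\dots,u_n)$, agent $i$ has utility $U_i(\ubf)=\ip{u_i}{p(\ubf)}$. The rule is \emph{truthful} if, for every $i$,
\begin{equation}\label{eq:ic}
\ip{u_i}{p(\ubf)}\ge\ip{u_i}{p(u_i',\ubf_{-i})}\qquad\text{for almost every }(\ubf,u_i')\in\Omega^n\times\Omega .
\end{equation}

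Fix a truthful rule $p$, and let $R\subseteq\mathcal P$ be its essential range. This is a compact set that contains $p(\ubf)$ for almost every $\ubf$. The function
\[
V(z)=\max_{\pi\in R}\ip z\pi=\operatorname*{ess\,sup}_{\ubf}\ip z{p(\ubf)}
\]
is convex, and every maximizer $\pi$ is a subgradient of $V$ at $z$. At the points where $V$ is differentiable, which are almost all points, the maximizer is therefore unique and equal to
\[
P(z):=\nabla V(z)\in\mathcal P .
\]
Thus $P(z)$ is what an agent of type $z$ would choose if she were a dictator over $R$.

We write $\partial_{ia}$ for the derivative with respect to $u_{ia}$. All derivatives of $p$, $U_i$ and $P$ are taken in the sense of distributions on $\Omega^n$. In particular, they exist and commute.

\begin{lemma}\label{lem:grad}
For all $i,a,b$, we have $\partial_{ia}U_i=p_a$, $\ \partial_{ia}p_b=\partial_{ib}p_a$, and $\partial_{ia}p_a\ge0$.
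\end{lemma}
\begin{proof}
For almost every $\ubf_{-i}$, inequality \eqref{eq:ic} holds for almost every $(u_i,u_i')$. Fix such a $\ubf_{-i}$ and let $g(z)=\operatorname{ess\,sup}_{u_i'}\ip z{p(u_i',\ubf_{-i})}$. This is a convex Lipschitz function. For almost every $u_i$, the vector $p(\ubf)$ lies in the essential range of $p(\cdot,\ubf_{-i})$ and attains the value $g(u_i)$. So $U_i(\ubf)=g(u_i)$ and $p(\ubf)=\nabla g(u_i)$ for almost every $u_i$. Integrating against a test function and using Fubini's theorem gives $\partial_{ia}U_i=p_a$ and, by convexity of $g$, also $\partial_{ia}p_a\ge0$. Finally, $\partial_{ia}p_b=\partial_{ia}\partial_{ib}U_i=\partial_{ib}p_a$.
\end{proof}

Next, we show that agents with almost identical types get almost their favorite lottery.

\begin{lemma}\label{lem:diag}
For every $i$ and almost every $\ubf$,
\[
\ip{u_i}{p(\ubf)}\ge V(u_i)-2\sum_j\|u_j-u_i\|_\infty .
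\]
\end{lemma}
\begin{proof}
For two profiles $\ubf,\ubf'$, let $\ubf^j=(u_1,\dots,u_j,u'_{j+1},\dots,u'_n)$. For almost every $(\ubf,\ubf')$ and every $j$, inequality \eqref{eq:ic} gives $\ip{u_j}{p(\ubf^j)-p(\ubf^{j-1})}\ge0$. Two points of $\mathcal P$ are at $\ell_1$ distance at most $2$, so
\[
\ip{u_i}{p(\ubf^j)-p(\ubf^{j-1})}\ge-2\|u_j-u_i\|_\infty .
\]
Sum over $j$ and take the essential supremum over $\ubf'$.
\end{proof}

The following lemma is the core of the proof. Its idea is that the influence of an agent does not change when the other types are contracted towards hers. After a full contraction, the influences of all the agents are nonnegative and add up to that of the dictator.

\begin{lemma}\label{lem:dom}
For all $i$ and $a$, we have $\partial_{ia}\big(P_a(u_i)-p_a(\ubf)\big)\ge0$.
\end{lemma}
\begin{proof}
Take $i=1$ and write $\mu_j=\partial_{ja}p_a$. By Lemma~\ref{lem:grad}, $\mu_j\ge0$ for every $j$. For $j\ne1$, apply $\partial_{1a}\partial_{ja}$ to the identity
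\[
U_j-U_1=\sum_b(u_{jb}-u_{1b})\,p_b .
\]
By Lemma~\ref{lem:grad}, the left side becomes $\mu_1-\mu_j$. By the product rule, the right side becomes $\mu_1-\mu_j+\sum_b(u_{jb}-u_{1b})\partial_{1a}\partial_{ja}p_b$. Since $\partial_{ja}p_b=\partial_{jb}p_a$, we obtain
\begin{equation}\label{eq:transport}
\sum_b(u_{jb}-u_{1b})\,\partial_{jb}\,\mu_1=0\qquad(j\ne1).
\end{equation}

Change coordinates to $z=u_1$ and $v=(u_j-u_1)_{j\ne1}\in\mathbb R^k$, where $k=m(n-1)$. This change preserves volume. The derivative with respect to $v_{jb}$ is $\partial_{jb}$, and the derivative with respect to $z_a$ is $\sum_j\partial_{ja}$. Summing \eqref{eq:transport} over $j$, and using the definition of the $\mu_j$, we get
\begin{equation}\label{eq:two}
v\cdot\nabla_v\,\mu_1=0,\qquad\sum_{j=1}^n\mu_j=\partial_{z_a}p_a .
\end{equation}

Let $\psi(z,v)\ge0$ be a smooth function with compact support in the domain. For $t\in(0,1]$, define $\psi_t(z,v)=t^{-k}\psi(z,v/t)$. Since $\Omega$ is convex, $\psi_t$ also has compact support in the domain. We have $t\,\frac{\partial}{\partial t}\psi_t=-\operatorname{div}_v(v\psi_t)$. Writing $\mu[\psi]$ for the action of a distribution on a test function, the first identity in \eqref{eq:two} gives
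\[
t\,\frac{d}{dt}\,\mu_1[\psi_t]=(v\cdot\nabla_v\mu_1)[\psi_t]=0 .
\]
Hence, by the nonnegativity of the $\mu_j$ and the second identity in \eqref{eq:two},
\begin{equation}\label{eq:contract}
\mu_1[\psi]=\mu_1[\psi_t]\le\sum_j\mu_j[\psi_t]
=-\int p_a(z,tv)\,\partial_{z_a}\psi(z,v)\,dz\,dv .
\end{equation}

Now let $t\to0$ through the values $1,\frac12,\frac13,\dots$. For almost every $(z,v)$, the function $V$ is differentiable at $z$, and for all these $t$ the vector $p(z,tv)$ lies in $R$ and satisfies the inequality of Lemma~\ref{lem:diag}. Then $\ip z{p(z,tv)}\to V(z)$. Since $R$ is compact and the maximizer is unique, $p(z,tv)\to P(z)$. By dominated convergence, \eqref{eq:contract} yields
\[
\mu_1[\psi]\le-\int P_a(z)\,\partial_{z_a}\psi(z,v)\,dz\,dv .
\]
That is, $\mu_1\le\sum_j\partial_{ja}\big(P_a(u_1)\big)=\partial_{1a}\big(P_a(u_1)\big)$, as claimed.
\end{proof}

We now define the \emph{hard distribution}. Choose uniformly at random a labeling of the $m=nK+1$ alternatives in which one alternative $a^*$ is \emph{common} and each agent \emph{owns} $K$ of the others. Consider the disjoint intervals
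\[
I_{\rm high}=\Big(1-\frac1n-\frac1K,\;1-\frac1n\Big),\qquad
I_{\rm low}=\Big(-\frac1n,\;-\frac1n+\frac1K\Big).
\]
Given the labeling, draw all the $u_{ia}$ independently. The value $u_{ia}$ is uniform in $I_{\rm high}$ if $a=a^*$ or $i$ owns $a$, and uniform in $I_{\rm low}$ otherwise.

\begin{lemma}\label{lem:hide}
Under the hard distribution, every truthful rule satisfies $\E[p_{a^*}(\ubf)]\le\frac n{K+1}$.
\end{lemma}
\begin{proof}
For $j=0,\dots,n-1$, let $\ubf^{(j)}$ be obtained from $\ubf$ by redrawing $u_{1a^*},\dots,u_{ja^*}$ independently and uniformly from $I_{\rm low}$. Fix the labeling and $j\ge1$. Then $\ubf^{(j-1)}$ and $\ubf^{(j)}$ are uniform on two boxes that differ only in the coordinate $(j,a^*)$, which is lower in the second box.

By Lemma~\ref{lem:dom}, the bounded function $\ubf\mapsto P_{a^*}(u_j)-p_{a^*}(\ubf)$ has a nonnegative derivative in this coordinate. Its average over the first box is therefore at least its average over the second (for a smooth function this is immediate, and the general case follows by mollification). The type of agent $j$ in $\ubf^{(j-1)}$ is $u_j$, and $P\ge0$. Averaging over the labelings, we get
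\[
\E\big[p_{a^*}(\ubf^{(j-1)})\big]\le\E\big[p_{a^*}(\ubf^{(j)})\big]+\E\big[P_{a^*}(u_j)\big].
\]

Conditioned on $u_j$ alone, $a^*$ is uniform among the $K+1$ coordinates of $u_j$ that lie in $I_{\rm high}$. Since $\sum_aP_a\le1$, it follows that $\E[P_{a^*}(u_j)]\le\frac1{K+1}$. In $\ubf^{(n-1)}$, the values for $a^*$ are distributed exactly like those for an alternative owned by agent $n$. So, conditioned on this entire profile, $a^*$ is uniform among $K+1$ alternatives, and $\E[p_{a^*}(\ubf^{(n-1)})]\le\frac1{K+1}$. Summing the displayed inequality over $j=1,\dots,n-1$ completes the proof.
\end{proof}

It remains to build the networks. A mechanism may place the facility next to the agents or inside an edge, so we need all of these extra locations to be useless.

Let $N$ be a multiple of $K$. Partition $\Omega$ into $N^m$ cubes of side $1/N$. Let $X_N$ be the set of their centers, and let $[z]\in X_N$ be the center of the cube that contains $z$. Put $S_N=X_N\cup\{y_1,\dots,y_m\}$, where the $y_a$ are new points. Define
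\[
\sigma(x,y_a)=1+x_a\qquad(x\in X_N,\ a\in[m]),
\]
where $x_a$ is the $a$-th coordinate of $x$, and let $\sigma=1$ for all other pairs of distinct points. This is a metric. Indeed, a triangle inside one of the two parts is equilateral. Any other triangle has one side of length $1$ and two sides with lengths in $(1-\frac1n,2-\frac1n)$. These two lengths differ by at most $1$, and their sum is at least $2-\frac2n\ge1$.

The network $G_N$ has as vertices the $N$-tuples $(s_1,\dots,s_N)$ of points of $S_N$. Two tuples are adjacent if they differ in exactly one coordinate, say in the entries $s$ and $s'$, and the edge between them has length $\sigma(s,s')/N$. By the triangle inequality in each coordinate, the distance between two vertices is
\begin{equation}\label{eq:product}
d\big((s_\ell)_\ell,(s'_\ell)_\ell\big)=\frac1N\sum_{\ell=1}^N\sigma(s_\ell,s'_\ell).
\end{equation}
We identify $s\in S_N$ with the vertex $(s,\dots,s)$. Every edge is shorter than $2/N$, so every point of $G_N$ is within $1/N$ of a vertex.

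Let $M_N$ be a mechanism on $G_N$, and let $\ubf\in\Omega^n$. Run $M_N$ on the profile $([u_1],\dots,[u_n])$, move the facility to a nearest vertex (with fixed tie-breaking), and read a uniformly random coordinate of that vertex. We call the resulting random point $s\in S_N$ the \emph{rounded outcome}. By \eqref{eq:product}, for every $x\in X_N$,
\begin{equation}\label{eq:round}
\text{the expected distance from $x$ to the facility is within $1/N$ of }\E[\sigma(x,s)].
\end{equation}
Let $p^N_a(\ubf)=\Pr[s=y_a]$, and let $e^N_x(\ubf)=\Pr[s=x]$ for $x\in X_N$. These functions are piecewise constant, so $p^N$ is a rule.

\begin{lemma}\label{lem:limit}
Suppose that $M_N$ is a strategyproof mechanism on $G_N$ for every multiple $N$ of $K$. Then, under the hard distribution,
\[
\liminf_{N\to\infty}\E\big[p^N_{a^*}(\ubf)\big]\le\frac n{K+1}.
\]
\end{lemma}
\begin{proof}
For $x\in X_N$ we have $\E[\sigma(x,s)]=1+\ip x{p^N(\ubf)}-e^N_x(\ubf)$. By \eqref{eq:round} and $\|z-[z]\|_\infty\le1/N$, an agent positioned at $[z]$ has expected utility within $2/N$ of $1+\ip z{p^N(\ubf)}-e^N_{[z]}(\ubf)$. Strategyproofness and $e^N\ge0$ now give
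\[
\ip{u_i}{p^N(\ubf)}\ge\ip{u_i}{p^N(u_i',\ubf_{-i})}-e^N_{[u_i]}(u_i',\ubf_{-i})-\frac4N .
\]
For fixed $(u_i',\ubf_{-i})$, the integral of $e^N_{[u_i]}(u_i',\ubf_{-i})$ over $u_i\in\Omega$ is $N^{-m}\sum_xe^N_x(u_i',\ubf_{-i})\le N^{-m}$. So the error terms tend to $0$ in $L^1(\Omega^n\times\Omega)$.

The sequence $p^N$ is bounded in $L^\infty(\Omega^n;\mathbb R^m)$, and hence a subsequence converges in the weak-$*$ sense to some $p$. The linear inequalities defining $\mathcal P$ pass to the limit, so we may take $p$ to be a rule. Multiply the displayed inequality by any bounded nonnegative measurable function of $(\ubf,u_i')$, integrate, and pass to the limit. This gives \eqref{eq:ic}, so $p$ is truthful.

Given any of the finitely many labelings, $\ubf$ has a bounded density. Therefore $\E[p^N_{a^*}(\ubf)]\to\E[p_{a^*}(\ubf)]$ along the subsequence, and Lemma~\ref{lem:hide} applies.
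\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ and every $\rho<2-\frac1n$, there is a network on which every strategyproof mechanism for $n$ agents has approximation ratio larger than $\rho$.
\end{theorem}
\begin{proof}
We may assume $\rho\ge1$. Choose $K\ge n$ so large that
\begin{equation}\label{eq:K}
\rho\Big(1+\frac1K+\frac n{K+1}\Big)<2-\frac1n-\frac1K .
\end{equation}
Suppose that, for every multiple $N$ of $K$, some strategyproof mechanism $M_N$ has ratio at most $\rho$ on $G_N$. Draw $\ubf$ from the hard distribution and position agent $i$ at $[u_i]$. Since $K$ divides $N$, rounding keeps every coordinate in its interval $I_{\rm high}$ or $I_{\rm low}$. The welfare of the points of $S_N$ is as follows.
\begin{itemize}
\item Every point of $X_N$ has welfare at most $1$.
\item For $a\ne a^*$, the welfare of $y_a$ is at most
\[
\frac1n\Big[\Big(2-\frac1n\Big)+(n-1)\Big(1-\frac1n+\frac1K\Big)\Big]\le1+\frac1K .
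\]
\item The welfare of $y_{a^*}$ lies between $2-\frac1n-\frac1K$ and $2$.
\end{itemize}
By \eqref{eq:round}, $W(M_N)\le1+\frac1K+p^N_{a^*}(\ubf)+\frac1N$. Taking expectations in $W^*\le\rho\,W(M_N)$ gives
\[
2-\frac1n-\frac1K\le\rho\Big(1+\frac1K+\E\big[p^N_{a^*}(\ubf)\big]+\frac1N\Big).
\]
By Lemma~\ref{lem:limit}, this contradicts \eqref{eq:K} for some $N$.
\end{proof}

The proof uses only reports at vertices, and the location $y_{a^*}$ is a vertex. So the theorem also holds in the discrete model where the agents and the facility are restricted to the vertices.

\section{Spaces of negative type}
A metric space has \emph{negative type} if there is a map $h$ into a Hilbert space such that $d(x,y)=\|h(x)-h(y)\|^2$ for all $x,y$. Every subset of $L_1$ has this property, and trees, cycles and Euclidean spaces embed isometrically into $L_1$ \citep{DL97}.

In these spaces the Diameter mechanism can be replaced by a better fixed lottery. Let $\nu$ be a probability measure on $S$ that maximizes $\iint d\;d\nu\,d\nu$. It exists because $S$ is compact. Such measures are a classical tool in distance geometry \citep{Bjo56}.

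\begin{tcolorbox}[title=Spread mechanism (SM)]
\begin{enumerate}
\item With probability $\alpha=\frac{5-\sqrt5}{10}$, run RD.
\item With the remaining probability, draw the location from $\nu$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:neg}
In every compact metric space of negative type, the Spread mechanism is universally strategyproof and has an approximation ratio of at most $(1+\sqrt5)/2$.
\end{theorem}
\begin{proof}
The mechanism is a fixed lottery over dictatorships and constant mechanisms, so it is universally strategyproof.

For any probability measure on $S$, the double integral of $d$ is twice the variance of $h$. So $\nu$ maximizes this variance. Translate $h$ and scale $d$ so that $\E_\nu[h]=0$ and $\E_\nu\|h\|^2=1$. Mixing $\nu$ with an atom of weight $t$ at $x$ gives variance $1-t+(t-t^2)\|h(x)\|^2$, which must be at most $1$. Letting $t\to0$ shows that $\|h(x)\|\le1$ for every $x\in S$.

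Given a profile, let $c=\frac1n\sum_ih(x_i)$, $\ \mu=\|c\|$ and $s=\frac1n\sum_i\|h(x_i)\|^2\le1$. Then $W(y)=s-2\ip c{h(y)}+\|h(y)\|^2$, and therefore
\[
\E_{y\sim\nu}[W(y)]=1+s,\qquad W^*\le1+s+2\mu,\qquad\Delta=2(s-\mu^2).
\]
Let $r=(\sqrt5-1)/2$. A direct calculation gives
\[
r-\alpha=2\alpha r>0,\qquad1-r-\alpha=\alpha r^2,\qquad1-r-2\alpha<0 .
\]
Using Lemma~\ref{lem:rd}, then the bound on $W^*$, and then $s\le1$, we obtain
\begin{align*}
W(\mathrm{SM})-rW^*
&\ge(1-\alpha)(1+s)-2\alpha(s-\mu^2)-(r-\alpha)W^*\\
&\ge(1-r)+(1-r-2\alpha)s+2\alpha\mu^2-2(r-\alpha)\mu\\
&\ge2(1-r-\alpha)+2\alpha\mu^2-2(r-\alpha)\mu
\;=\;2\alpha(\mu-r)^2\;\ge\;0 .
\end{align*}
The ratio is thus at most $1/r=(1+\sqrt5)/2$.
\end{proof}

\section{Extensions to $L_q$ objectives}
For $q\ge1$, define $W_q(y)=\big(\frac1n\sum_id(x_i,y)^q\big)^{1/q}$. As in \citet{CLW25}, a lottery is evaluated by the expectation of $W_q$, and the utilities of the agents are unchanged.

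\begin{theorem}\label{thm:lq}
For every $q\in[1,\infty)$, the Diameter mechanism has an approximation ratio of at most $2$ for $W_q$. For every $\rho<2$, there are a network and a number of agents for which every strategyproof mechanism has ratio larger than $\rho$.
\end{theorem}
\begin{proof}
If $d(a,b)=D$, then \eqref{eq:pair} and Minkowski's inequality give $W_q(a)+W_q(b)\ge D\ge\max_yW_q(y)$. This proves the upper bound.

For the lower bound, use the networks and profiles from the proof of Theorem~\ref{thm:lower}. Since $K\ge n$, each point of $S_N$ other than $y_{a^*}$ is at distance at most $2$ from one agent and at most $1$ from all the others. Its $W_q$ value is thus at most
\[
\gamma_n=\Big(\frac{n-1+2^q}n\Big)^{1/q}.
\]
The value of $y_{a^*}$ lies between $2-\frac1n-\frac1K$ and $2$. By \eqref{eq:product} and Minkowski's inequality, the value of a vertex is at most the average value of its coordinates. Moving to a nearest vertex changes the value by at most $1/N$. Hence $M_N$ has expected value at most $\gamma_n+p^N_{a^*}(\ubf)+\frac1N$.

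If ratio $\rho$ were attainable on every network for every $n$, Lemma~\ref{lem:limit} would give
\[
2-\frac1n-\frac1K\le\rho\Big(\gamma_n+\frac n{K+1}\Big)
\]
for all $K\ge n\ge2$. Letting $K\to\infty$ and then $n\to\infty$ yields $\rho\ge2$.
\end{proof}

\section{Conclusion and open problems}
The optimal approximation ratio of randomized strategyproof mechanisms on general networks is $2$, and for $n$ agents it is $2-\Theta(1/n)$. We have not determined the constant in the second-order term. In particular, we do not know whether some mechanism achieves exactly $2-\frac1n$. Our lower bound also relies on a limiting argument, which gives no explicit bound on the size of the hard network. It would be useful to know how quickly the optimal ratio can approach $2$ as the network grows.

For restricted spaces, we do not claim that the golden ratio is optimal, and on a path it is not. Tight bounds for trees, cycles and Euclidean regions remain to be found, as does the answer to whether planar networks admit a ratio bounded away from $2$. Finally, Lemma~\ref{lem:dom} uses little more than linear utilities and a convex set of types, so it may give lower bounds for other public decision problems without money.

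\end{document}
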